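\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Bper}{\mathcal{B}^d_{\mathrm{per}}}
\newcommand{\Cper}{\mathcal{C}^d_{\mathrm{per}}}
\newcommand{\VC}[1]{\mathrm{VC}(#1)}

\begin{document}

\title[The VC-dimension of boxes and cubes on the torus]{A Short Proof for the VC-Dimension of Boxes and Cubes on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillibert, Lachmann and M\"ullner proved that axis-parallel boxes and cubes on the $d$-dimensional torus have VC-dimension $d\log_2 d+O(d\log\log d)$. We give a short, self-contained proof of their bounds. The lower bound takes one union bound and a greedy matching, whose leftovers are handled by a few spare coordinates.
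\end{abstract}

\maketitle

\section{Introduction}

The VC-dimension of a family of sets, introduced by Vapnik and Chervonenkis~\cite{VC}, is the largest size of a point set from which the family cuts out every subset. It is a basic measure of complexity in learning theory~\cite{BEHW} and in discrete geometry.

For the most familiar families in $\R^d$ it is linear in $d$. Half-spaces give $d+1$, axis-parallel boxes give $2d$~\cite{WD}, and axis-parallel cubes give $\lfloor(3d+1)/2\rfloor$~\cite{Despres,GK}. For products of $d$ families of bounded VC-dimension, the general upper bound is $O(d\log d)$~\cite{vdVW}. The extra logarithm is known to be necessary for unions of many sets from one family~\cite{EA,CMK}.

Gillibert, Lachmann and M\"ullner~\cite{GLM} discovered that it also appears for the families $\Bper$ of boxes and $\Cper$ of cubes on the $d$-dimensional torus. Their result has since been applied to Bohr sets in~\cite{CIOZ}. We prove it in the following form, where $\log$ denotes the logarithm to base $2$.

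\begin{theorem}\label{th_main}
For every $d\ge 2^{16}$,
\begin{align*}
d(\log d-3\log\log d-4)&\le \VC{\Cper}\\
&\le\VC{\Bper}\le d(\log d+2\log\log d+4).
\end{align*}
In particular, $\VC{\Bper}\sim\VC{\Cper}\sim d\log d$.
\end{theorem}

\begin{remark}
Since $\log\log d\ge4$ in this range, Theorem~\ref{th_main} contains the bounds $d(\log d-4\log\log d)$ and $d(\log d+3\log\log d)$ of \cite[Theorem~1.1]{GLM}. The smaller error terms are only a by-product, and it is already noted in~\cite{GLM} that the constants there can be improved.
\end{remark}

From~\cite{GLM} we take the idea of splitting the points into blocks and letting a random matrix decide what each coordinate can cut out of each block. In that paper \emph{every} block must be matched to a coordinate of its own. This requirement, the extraction property, is verified through Hall's marriage theorem and an enumeration of balanced matrices that sums over obstructions of all sizes.

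Our simplification is to drop the requirement. We reserve about $3d/\log d$ coordinates, each able to cut out any single point, at a cost of only $O(d)$ in the bound. A few blocks may then stay unmatched, so \emph{any maximal} matching will do. All that the matrix has to satisfy is a condition on submatrices of one fixed size, which is immediate for independent entries. The ingredients are standard: the union bound is the usual existence argument for dispersers (compare~\cite{Sipser}), and a greedy cover by random sets, completed by singletons, is in the spirit of Eisenstat and Angluin~\cite{EA}.

For the upper bound we count, as in~\cite{GLM}, how many new points each coordinate removes. A direct encoding replaces the nested sums and the case distinction of that proof by one binomial coefficient.

Section~\ref{sec_2} fixes the notation and describes how cubes cut out unions of sets. The upper bound is proved in Section~\ref{sec_3} and the lower bound in Section~\ref{sec_4}. No result from the literature is used in the proofs.

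\section{Basic definitions and cubes on the torus}\label{sec_2}

\subsection{Definitions}
We write $[n]=\{1,\dots,n\}$ and $L=\log d$, and $\ln$ is the natural logarithm. The assumption $d\ge2^{16}$ means $L\ge16$, which gives $\log L\le L/4$.

\begin{definition}
A family $H$ of sets \emph{shatters} a finite set $X$ if every subset of $X$ equals $X\cap h$ for some $h\in H$. The \emph{VC-dimension} $\VC{H}$ is the largest size of a set shattered by $H$.
\end{definition}

Let $\T=\R/\mathbb{Z}$. A \emph{box} in $\T^d$ is a product $I_1\times\dots\times I_d$ of closed arcs, and it is a \emph{cube} if the arcs have equal length. Thus $\Cper\subseteq\Bper$, which gives the middle inequality of Theorem~\ref{th_main}.

\subsection{Cubes with small gaps}
An arc that covers almost all of $\T$ can leave out any one of several given positions. This is the only geometric fact behind the lower bound.

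\begin{lemma}\label{le_cubes}
Let $X$ be a finite set, and let each of $\cP_1,\dots,\cP_d$ be a family of pairwise disjoint subsets of $X$. Suppose that every subset of $X$ can be written as $P_1\cup\dots\cup P_d$ with $P_j\in\cP_j\cup\{\emptyset\}$. Then $\VC{\Cper}\ge|X|$.
\end{lemma}

\begin{proof}
Put $N=|X|+2$. For each $j$, label the members of $\cP_j\cup\{\emptyset\}$ with distinct numbers from $[N-1]$. Define $\varphi\colon X\to\T^d$ by $\varphi(x)_j=v/N$ if $x$ lies in the member of $\cP_j$ labelled $v$, and $\varphi(x)_j=0$ if $x$ lies in no member of $\cP_j$.

Given $P_1,\dots,P_d$ with labels $v_1,\dots,v_d$, let $I_j$ be the complement of the open arc of length $1/N$ centred at $v_j/N$. Then $\varphi(x)_j\notin I_j$ if and only if $x\in P_j$. So the preimage of the cube $I_1\times\dots\times I_d$ is $X\setminus(P_1\cup\dots\cup P_d)$. Every subset of $X$ is therefore the preimage of a cube. Hence $\varphi$ is injective and $\varphi(X)$ is shattered.
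\end{proof}

\section{An upper bound for $\VC{\Bper}$}\label{sec_3}

\begin{lemma}\label{le_count}
Boxes cut out at most $n^d\binom{n+d}{d}$ subsets of a set $X\subseteq\T^d$ of $n\ge1$ points.
\end{lemma}

\begin{proof}
For each $j$, order $X$ cyclically by the $j$-th coordinate, breaking ties in a fixed way. Let $B=I_1\times\dots\times I_d$ be a box. The points whose $j$-th coordinate lies outside $I_j$ form a run of consecutive points in the $j$-th order. Let $p_j$ be the first point of this run, or any point if the run is empty or all of $X$.

We obtain $X\cap B$ by deleting these runs for $j=1,\dots,d$ in turn. Suppose that step $j$ deletes $k_j$ points not deleted before. These are the first $k_j$ surviving points in the $j$-th order, read from $p_j$ onwards. Hence the pairs $(p_j,k_j)$ determine $X\cap B$. There are $n^d$ choices for the $p_j$, and $\binom{n+d}{d}$ choices for integers $k_j\ge0$ with $k_1+\dots+k_d\le n$.
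\end{proof}

\begin{proposition}\label{pr_upper}
For $d\ge2^{16}$ we have $\VC{\Bper}\le d(L+2\log L+4)$.
\end{proposition}

\begin{proof}
Suppose not. Subsets of shattered sets are shattered, so there is a shattered set of size $n=xd$ with
\[
L+2\log L+4<x\le L+2\log L+5\le 2L-1.
\]
Lemma~\ref{le_count} and $\binom{n+d}{d}\le(e(n+d)/d)^d$ give $2^n\le(en(x+1))^d$. Taking $d$-th roots, we find
\[
16\,dL^2<2^x\le e\,d\,x(x+1)\le 4e\,dL^2,
\]
which is false because $e<4$.
\end{proof}

\section{A lower bound for $\VC{\Cper}$}\label{sec_4}

We apply Lemma~\ref{le_cubes} to $m$ blocks of $u$ points each. Each of the first $m$ coordinates offers one subset of every block, and the remaining coordinates offer single points.

\subsection{Rich matrices and a greedy matching}

\begin{definition}
A matrix with entries in a finite set $\Sigma$ is \emph{$t$-rich} if every submatrix formed by $t$ rows and $t$ columns has a row in which all elements of $\Sigma$ occur.
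\end{definition}

\begin{proposition}\label{pr_greedy}
Let $m,t,u$ be positive integers, let $d=m+tu$, and let $\Sigma$ be the set of all subsets of $[u]$. If there is a $t$-rich $m\times m$ matrix $M$ with entries in $\Sigma$, then $\VC{\Cper}\ge mu$.
\end{proposition}

\begin{proof}
Let $X=[m]\times[u]$ and
\[
\cP_j=\begin{cases}
\bigl\{\{i\}\times M_{ij} : i\in[m]\bigr\} & \text{for } 1\le j\le m,\\[2pt]
\bigl\{\{x\} : x\in X\bigr\} & \text{for } m<j\le d.
\end{cases}
\]
Each family consists of pairwise disjoint sets. We check the hypothesis of Lemma~\ref{le_cubes} for a subset $A\subseteq X$, which we write as $A=\bigcup_{i}\{i\}\times A_i$.

Choose a maximal set of positions $(i,j)$ with $M_{ij}=A_i$, no two in the same row or column. It leaves equally many rows and columns unused, and this number is less than $t$. Indeed, otherwise richness would give an unused row $i$ in which $A_i$ occurs in an unused column, contradicting maximality.

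For each chosen position $(i,j)$, take $P_j=\{i\}\times A_i\in\cP_j$. These sets lie in $A$ and cover it except for the points belonging to unused rows, of which there are fewer than $tu$. Take each such point of $A$ as a singleton $P_j$, using a different index $j>m$ each time, and let all other $P_j$ be empty. Then $A=P_1\cup\dots\cup P_d$.
\end{proof}

\subsection{A random construction}

\begin{lemma}\label{le_random}
Let $|\Sigma|=k$, and let $m,t$ be positive integers with $m^2ke^{-t/k}<1$. Then there is a $t$-rich $m\times m$ matrix with entries in $\Sigma$.
\end{lemma}

\begin{proof}
Choose the entries independently and uniformly from $\Sigma$. A given row of a given $t\times t$ submatrix misses some element of $\Sigma$ with probability at most $k(1-1/k)^t\le ke^{-t/k}$. The $t$ rows are independent, and there are at most $m^{2t}$ submatrices. So the matrix fails to be $t$-rich with probability at most $(m^2ke^{-t/k})^t<1$.
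\end{proof}

\subsection{Choosing the parameters}
Let $d\ge2^{16}$ and put
\[
u=\lfloor L-3\log L\rfloor,\qquad k=2^u,\qquad t=\lceil 3k\ln d\rceil,\qquad m=d-tu.
\]
Then $4\le u\le L$, $k\le d/L^3$ and $t\le3kL$. Hence $tu\le 3d/L$, and so
\[
0<d(1-3/L)\le m<d.
\]
Since $m^2ke^{-t/k}<d^3\cdot d^{-3}=1$, Lemma~\ref{le_random} provides the matrix required in Proposition~\ref{pr_greedy}. Therefore
\[
\VC{\Cper}\ge mu\ge d\Bigl(1-\frac3L\Bigr)u\ge d(u-3)\ge d(L-3\log L-4).
\]
Together with Proposition~\ref{pr_upper}, this proves Theorem~\ref{th_main}. \qed

\section*{Open Questions}

Theorem~\ref{th_main} leaves a gap of order $d\log\log d$. Does the quotient
\[
\frac{\VC{\Bper}-d\log d}{d\log\log d}
\]
converge, and does the corresponding quotient for cubes behave in the same way?

The shattered sets, both here and in~\cite{GLM}, come from a random matrix. It would be interesting to have a comparably simple explicit set of $(1-o(1))\,d\log d$ points that is shattered by cubes.

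\end{document}
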